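\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PZ}{P_Z(\varphi)}
\newcommand{\VPZ}{P^{\ast}_Z(\varphi)}
\newcommand{\CU}{\mathcal U}
\newcommand{\CS}{\mathcal S}
\newcommand{\CG}{\mathcal G}
\newcommand{\BU}{\mathbf U}
\newcommand{\BV}{\mathbf V}
\newcommand{\BX}{\mathbf X}
\newcommand{\Vx}{\mathcal V(x)}
\newcommand{\Var}{\operatorname{Var}(\varphi,\CU)}

\begin{document}

\title[Pressure and limit measures]{A short proof that limit measures bound the topological pressure of a non-compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thompson's theorem that the Pesin--Pitskel pressure of a subset of a compact metric space is at most the supremum of $h_\mu+\int\varphi\,d\mu$ over the limit measures of its points. The proof uses the definition of entropy, the portmanteau theorem and a geometric series. It needs no counting lemma, no approximation of partitions and no construction of auxiliary measures. We also clarify the hypothesis of the accompanying bound by the classical pressure.
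\end{abstract}

\maketitle

\section{Introduction.}

Topological pressure can be extended to a non-compact set $Z$ in several ways. Pesin and Pitskel \cite{PP}, following Bowen \cite{Bo}, defined a pressure $\PZ$ by covering $Z$, in the manner of Hausdorff dimension. Thompson \cite{Th} defined a pressure $\VPZ$ as the supremum of $h_\mu+\int\varphi\,d\mu$ over all limit points $\mu$ of the empirical measures of points of $Z$. His main comparison theorem \cite[Theorem 4.3]{Th} states that
\begin{equation}\label{goal}
\PZ\le\VPZ
\end{equation}
for every Borel set $Z$. Our purpose is to give a complete proof of \eqref{goal} in about a page.

We begin with the two established routes to inequalities of this kind. The first is due to Bowen \cite{Bo} for $\varphi=0$. It was extended to pressure in \cite{PP} (see also \cite{Pe}) and is the one sketched in \cite{Th}. One first shows that an orbit with limit measure $\mu$ has long itineraries whose empirical block entropy is not much larger than $h_\mu$. One then bounds the number of such itineraries by a combinatorial lemma. The potential is handled by splitting $Z$ according to the approximate value of $\int\varphi\,d\mu$. The first two steps are Lemmas 4.5 and 4.6 of \cite{Th}, which are quoted there without proof.

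The second route was taken by Pfister and Sullivan \cite{PS}. They bound the size of separated sets of points whose empirical measures lie near $\mu$, and then cover the relevant set of measures by neighbourhoods. The bound rests on Misiurewicz's argument \cite{Mi}, which builds an invariant measure from separated sets and estimates its entropy using concavity and a partition with null boundary.

In the proof below, we never estimate the entropy of anything other than $\mu$ itself. We attach an integer score to each string of a fixed length, and give a point the best score of any string that describes it. Because the strings come from an open cover, this function is lower semicontinuous, so a positive integral against $\mu$ passes directly to any orbit having $\mu$ as a limit measure. The potential is absorbed into the scores, and there are only countably many ways to assign them.

The ingredients have a long history. Our scores come from Shannon's code lengths, the condition imposed on them is a weighted Kraft inequality, and our covering estimate is a Chernoff bound (see \cite{CT}). Averaging over the starting positions of blocks is used in \cite{Bo} and \cite{Mi}. For a full shift and $\varphi=0$, the argument is essentially the block coding bound familiar from finite-state dimension \cite{BHV}, \cite{KS}. Describing an orbit by its cheapest itinerary through an open cover goes back to Brudno \cite{Br}. Orbit complexity was related to Bowen's entropy by Galatolo, Hoyrup and Rojas \cite{GHR}, and recently to $\PZ$ by Dinowitz \cite{Di}. We use no result from these theories. Our contribution is to combine the ideas into a direct proof for arbitrary continuous maps and potentials.

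In \S\ref{defs}, we fix notation. In \S\ref{main}, we state and prove the theorem. In \S\ref{ex}, we give an example concerning the bound of $\VPZ$ by the classical pressure.

\section{Definitions and Notation.}\label{defs}

Throughout, $X$ is a compact metric space, $f:X\to X$ is continuous and $\varphi\in C(X)$. For any function $g$, put $S_ng=\sum_{i=0}^{n-1}g\circ f^i$. Let $\Vx$ be the set of weak$^\ast$ limit points of the measures $\delta_{x,n}=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}$. It is a non-empty set of $f$-invariant probability measures.

\begin{definition}[Thompson]
For non-empty $Z\subset X$, let
\[
\VPZ=\sup_{x\in Z}\ \sup_{\mu\in\Vx}\Big(h_\mu+\int\varphi\,d\mu\Big),
\]
and let $P^\ast_\emptyset(\varphi)=\inf_X\varphi$.
\end{definition}

\subsection{The pressure of Pesin and Pitskel.}
Let $\CU=\{U_1,\dots,U_r\}$ be an open cover of $X$. Write $|\CU|$ for the largest diameter of its members, and $\Var$ for the largest oscillation of $\varphi$ on one of them. Let $\CS_n$ be the set of strings $\BU=(U_{i_0},\dots,U_{i_{n-1}})$ of length $n$. Given $\alpha\in\mathbb R$, a string $\BU\in\CS_n$ has an associated open set and a \emph{weight},
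\[
\BX(\BU)=\bigcap_{j=0}^{n-1}f^{-j}U_{i_j},\qquad
w(\BU)=\exp\Big(-\alpha n+\sup_{\BX(\BU)}S_n\varphi\Big).
\]
Here $w(\BU)=0$ if $\BX(\BU)=\emptyset$. The empty string has associated set $X$ and weight $1$. The concatenation of $\BU\in\CS_n$ with a string $\BV$ satisfies $\BX(\BU\BV)=\BX(\BU)\cap f^{-n}\BX(\BV)$, and hence
\begin{equation}\label{sub}
w(\BU\BV)\le w(\BU)\,w(\BV).
\end{equation}

Call $Z\subset X$ \emph{null} for $(\CU,\alpha)$ if, for all $N\ge1$ and $\delta>0$, there is a family $\CG$ of strings of length at least $N$ such that
\[
Z\subset\bigcup_{\BU\in\CG}\BX(\BU)\quad\text{and}\quad\sum_{\BU\in\CG}w(\BU)<\delta .
\]
In the notation of \cite{Th}, this says exactly that $m(Z,\alpha,\CU,\varphi)=0$. Any subset of a countable union of null sets is null: use $2^{-i}\delta$ for the $i$th set.

\begin{definition}[Pesin and Pitskel]
We set
\[
P_Z(\varphi,\CU)=\inf\{\alpha: Z\text{ is null for }(\CU,\alpha)\},\qquad
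\PZ=\lim_{|\CU|\to0}P_Z(\varphi,\CU).
\]
\end{definition}

The existence of the limit is shown in \cite[\S11]{Pe}.

\subsection{Classical facts.}
The proof of \eqref{goal} uses two standard facts. First, by the definition of entropy, an invariant probability measure $\mu$ and a finite Borel partition $\xi$ satisfy
\begin{equation}\label{ent}
\lim_{n\to\infty}\frac1nH_\mu(\xi_n)\le h_\mu,\qquad\text{where }\xi_n=\bigvee_{j=0}^{n-1}f^{-j}\xi
\end{equation}
and $H_\mu(\xi_n)=-\sum_{A\in\xi_n}\mu(A)\log\mu(A)$. Second, by the portmanteau theorem, if probability measures $\nu_i$ converge weak$^\ast$ to $\nu$ and $g$ is bounded and lower semicontinuous, then
\begin{equation}\label{port}
\liminf_{i\to\infty}\int g\,d\nu_i\ge\int g\,d\nu .
\end{equation}

If $Y\subset X$ is non-empty and closed and $f(Y)\subset Y$, then $P_Y^{classic}(\varphi)$ denotes the usual pressure of $\varphi|_Y$ for $f|_Y$. The classical variational principle \cite[Theorem 9.10]{Wa} identifies it with the supremum of $h_\mu+\int\varphi\,d\mu$ over invariant probability measures on $Y$. As in \cite{Th}, this is used to compare $\VPZ$ with $P_Y^{classic}(\varphi)$. It plays no part in the proof of \eqref{goal}.

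\section{Comparing $\PZ$ with $\VPZ$.}\label{main}

\begin{theorem}\label{thm}
For every non-empty set $Z\subset X$,
\begin{equation}\label{first}
\PZ\le\sup_{x\in Z}\ \inf_{\mu\in\Vx}\Big(h_\mu+\int\varphi\,d\mu\Big)\le\VPZ .
\end{equation}
Moreover, if $Y\supset Z$ is closed and $f(Y)\subset Y$, then $\VPZ\le P_Y^{classic}(\varphi)$.
\end{theorem}

Since $P_\emptyset(\varphi)=-\infty$, this gives \eqref{goal} for all sets, Borel or not. No invariance of $Z$ or finiteness of entropy is assumed. The particular set $Y$ used in \cite{Th} is discussed in \S\ref{ex}.

\subsection{Scores.}
Fix $\CU$ and $\alpha$. A \emph{score} is a function $c:\CS_n\to\mathbb Z$, for some $n\ge1$, such that
\[
\theta:=\sum_{\BU\in\CS_n}w(\BU)\,e^{c(\BU)}<1 .
\]
There are at most countably many scores. For each one, define
\[
g_c(x)=\max\{c(\BU):\BU\in\CS_n,\ x\in\BX(\BU)\}.
\]
The sets $\BX(\BU)$, $\BU\in\CS_n$, form a finite open cover of $X$, so $g_c$ is bounded and lower semicontinuous.

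\begin{lemma}\label{exist}
If $\mu$ is an invariant probability measure with $h_\mu+\int\varphi\,d\mu+\Var<\alpha$, then $\int g_c\,d\mu>0$ for some score $c$.
\end{lemma}

\begin{proof}
Let $\xi$ be the partition into the sets $A_i=U_i\setminus\bigcup_{l<i}U_l$. For $\BU=(U_{i_0},\dots,U_{i_{n-1}})$, let
\[
A(\BU)=\bigcap_{j=0}^{n-1}f^{-j}A_{i_j}\subset\BX(\BU),\qquad p(\BU)=\mu(A(\BU)).
\]
The sets $A(\BU)$, $\BU\in\CS_n$, form the partition $\xi_n$. If $p(\BU)>0$, then $w(\BU)>0$, and we put
\[
c(\BU)=\Big\lfloor\log\frac{p(\BU)}{w(\BU)}\Big\rfloor-1 .
\]
These strings contribute at most $\sum p(\BU)/e=1/e$ to $\theta$. On the other strings, take $c$ so negative that they contribute at most $1/2$. Then $c$ is a score. If $p(\BU)>0$ and $x\in A(\BU)$, then
\[
g_c(x)\ge c(\BU)\ge\log p(\BU)+\alpha n-S_n\varphi(x)-n\Var-2 .
\]
Integrating, we obtain
\[
\frac1n\int g_c\,d\mu\ge\alpha-\frac1nH_\mu(\xi_n)-\int\varphi\,d\mu-\Var-\frac2n .
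\]
By \eqref{ent}, the right-hand side is positive for large $n$.
\end{proof}

\begin{lemma}\label{null}
For each score $c$, the set
\[
E_c=\Big\{x\in X:\int g_c\,d\mu>0\text{ for some }\mu\in\Vx\Big\}
\]
is null for $(\CU,\alpha)$.
\end{lemma}

\begin{proof}
Let $c$ be defined on $\CS_n$. Let $\CG_k$ consist of the strings $\BV\BU_0\cdots\BU_{k-1}$, where $\BV$ has length less than $n$, each $\BU_i$ lies in $\CS_n$, and $\sum_i c(\BU_i)\ge0$. Let $C$ be the total weight of all strings of length less than $n$. By \eqref{sub}, and because $\prod_i e^{c(\BU_i)}\ge1$, the total weight of $\CG_k$ is at most
\[
C\sum_{\BU_0,\dots,\BU_{k-1}\in\CS_n}\ \prod_{i=0}^{k-1}w(\BU_i)\,e^{c(\BU_i)}=C\theta^k .
\]

Let $x\in E_c$. By \eqref{port}, $\limsup_{N\to\infty}\frac1NS_Ng_c(x)>0$. Since $g_c$ is bounded, there are then infinitely many $k$ with
\[
0\le S_{kn}g_c(x)=\sum_{j=0}^{n-1}\ \sum_{i=0}^{k-1}g_c(f^{j+in}x).
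\]
For such a $k$, pick $j$ for which the inner sum is non-negative. Choose $\BV\in\CS_j$ with $x\in\BX(\BV)$, and let $\BU_i$ attain the maximum defining $g_c(f^{j+in}x)$. Then $\BV\BU_0\cdots\BU_{k-1}$ belongs to $\CG_k$ and $x\in\BX(\BV\BU_0\cdots\BU_{k-1})$.

Thus, for every $K$, the family $\bigcup_{k\ge K}\CG_k$ covers $E_c$. Its strings have length at least $K$, and its total weight is at most $C\theta^K/(1-\theta)$, which tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}.}
Let $t$ be the middle term of \eqref{first}. Clearly $t\le\VPZ$. To prove $\PZ\le t$, we may assume $t<\infty$. Fix $\CU$ and $\alpha>t+\Var$. Every $x\in Z$ has a limit measure to which Lemma \ref{exist} applies, so $Z\subset\bigcup_cE_c$. The union is countable, so $Z$ is null by Lemma \ref{null}. Hence
\[
P_Z(\varphi,\CU)\le t+\Var .
\]
As $|\CU|\to0$, uniform continuity gives $\Var\to0$, and \eqref{first} follows.

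For the last statement, let $x\in Z$ and $\mu\in\Vx$. Each $\delta_{x,n}$ is carried by the closed set $Y$, and therefore so is $\mu$. The classical variational principle gives $h_\mu+\int\varphi\,d\mu\le P_Y^{classic}(\varphi)$. \qed

\begin{remark}
For $\varphi=0$, the first inequality of \eqref{first} is Bowen's theorem \cite{Bo} that the points having some limit measure of entropy at most $t$ form a set of entropy at most $t$. For general $\varphi$, the form with an infimum is also implicit in the argument of \cite{PP} and \cite{Th}, which uses only one limit measure for each point.
\end{remark}

\begin{remark}
The boundaries of the sets $A_i$ may have positive measure. This does no harm because $\xi$ is used only to choose the numbers $c(\BU)$. The orbit of $x$ is never coded by $\xi$: in each block it uses whichever string scores best.
\end{remark}

\section{An example.}\label{ex}

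In \cite[Theorem 4.3]{Th}, the bound $\VPZ\le P_Y^{classic}(\varphi)$ is stated for $Y=\overline{\bigcup_{k\ge0}f^{-k}Z}$, and is deduced from the assertion that this set is invariant. Whenever it is invariant, which is the case in which $P_Y^{classic}(\varphi)$ is defined, Theorem \ref{thm} applies to it. In general it is not invariant, and the bound cannot be rescued by defining the pressure of $Y$ through spanning sets.

To see this, let $f$ be the shift on $\{0,1\}^{\mathbb Z}$ and let $\varphi=0$. Take a generic point for the $(\frac12,\frac12)$ Bernoulli measure and replace its negative coordinates by zeros. The resulting point $z$ is still generic, so $Z=\{z\}$ has $P^\ast_Z(0)=\log2$. The set $Y$ consists of the points $f^{-k}z$, $k\ge0$, and the zero sequence. It does not contain $fz$, whose leftmost $1$ lies further left than that of any point of $Y$. For $k\ge n+L$, the point $f^{-k}z$ vanishes on the coordinates $-L,\dots,n+L-1$. Hence the points of $Y$ display at most $n+L+1$ words on these coordinates. For each $\epsilon>0$, it follows that $Y$ has $(n,\epsilon)$-spanning sets whose size grows at most linearly in $n$. Its entropy defined by spanning sets is therefore $0<\log2$.

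Using forward images removes the problem: Theorem \ref{thm} applies to $Y=\overline{\bigcup_{k\ge0}f^{k}Z}$ for every non-empty $Z$.

\end{document}
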